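# A Short Proof of Strong Consistency for Geometric and Adaptive $k$-Means Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe proved that $k$-means clustering is strongly consistent in every separable metric space admitting a weak convergence, even when the number of centers and their permitted locations depend on the data. We give a short, self-contained proof of this theorem in full generality. Along a subsequence, each center either converges or is strictly outperformed, at every point of the space, by one fixed competitor. The convergent centers therefore already achieve the optimal loss, so there must be $k$ of them. No a priori bound on the centers is needed, and the only probabilistic input is the scalar strong law of large numbers.

## 1. Introduction

Clustering seeks to summarize a data set by a few groups of similar observations. Given points $Y_1,\dots,Y_n$ in a metric space $(\mathcal X,d)$, the $k$-means procedure does this by solving

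$$
\begin{cases}
\text{minimize} & \frac1n\sum_{i=1}^n\min_{x\in S}d^2(x,Y_i)\\
\text{subject to} & S\subseteq\mathcal X,\quad 1\le \#S\le k,
\end{cases}
$$

and assigning each observation to a nearest point of $S$. For independent, identically distributed (IID) Euclidean data, Pollard [11] gave conditions under which the solutions converge almost surely to the solution of the corresponding population problem. Jaffe [6] proved a far-reaching extension of that result, and our purpose is to simplify its proof.

Subsection 1.1 describes the procedures covered, Subsection 1.2 states the theorem and explains the method, and Subsection 1.3 discusses earlier work.

### 1.1 Variants of $k$-means clustering

**Geometric variants.** The data may lie in a complete Riemannian manifold, a uniformly convex Banach space, or the 2-Wasserstein space over $\mathbb R^m$. In the last two settings a bounded sequence of centers need not have a convergent subsequence, and a weaker topology has to supply the compactness.

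**Adaptive variants.** The constraints may depend on the sample. In $k$-medoids the centers must be data points, and in the elbow method $k$ is selected from the data. To allow for such choices, one lets the $n$th problem use at most $k_n$ centers from a set $R_n$, both of which may be random.

### 1.2 Statement of results

Fix $p\ge1$. Let $\mathcal P_p(\mathcal X)$ be the set of Borel probability measures $\mu$ with $\int d^p(x,y)\,d\mu(y)<\infty$ for all $x\in\mathcal X$. We write

$$
d_S(y):=\inf_{x\in S}d(x,y),\qquad \|f\|_\mu:=\Big(\int|f|^p\,d\mu\Big)^{1/p}.
$$

Given $k\in\mathbb N$ and $R\subseteq\mathcal X$, call $S$ *feasible* if $S\subseteq R$ and $1\le\#S\le k$. Let $m(\mu,k,R)$ be the infimum of $\|d_S\|_\mu$ over feasible $S$. The feasible sets attaining it are called *optimal*, and they form the collection $C_p(\mu,k,R)$. Non-empty finite sets are compared in the Hausdorff metric

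$$
d_{\mathrm H}(S,T):=\max\Big\{\max_{x\in S}d_T(x),\ \max_{x\in T}d_S(x)\Big\}.
$$

Following [6, 7], the space $(\mathcal X,d)$ *admits a weak convergence* if it carries a Hausdorff topology $\tau$ with these properties:

- **(W1)** Every $d$-bounded sequence has a $\tau$-convergent subsequence.
- **(W2)** If $x_n\to x$ in $\tau$, then $d(x,y)\le\liminf_n d(x_n,y)$ for every $y$.
- **(W3)** If $x_n\to x$ in $\tau$ and $d(x_n,y)\to d(x,y)$ for some $y$, then $d(x_n,x)\to0$.

Topological terms, including the support $\operatorname{supp}\mu$, refer to $d$ unless $\tau$ is mentioned.

For subsets $R_n\subseteq\mathcal X$, the Kuratowski upper limit $\mathrm{Ls}^\tau_nR_n$ consists of the points each of whose $\tau$-neighborhoods meets $R_n$ for infinitely many $n$. The lower limit $\mathrm{Li}_nR_n$ consists of the points each of whose $d$-neighborhoods meets $R_n$ for all large $n$. The hypothesis on the constraint sets is

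$$
\mathrm{Ls}^\tau_nR_n\subseteq R\subseteq\mathrm{Li}_nR_n. \tag{R}
$$

**Theorem 1** (Jaffe [6, Theorem 1]). *Let $(\mathcal X,d)$ be a separable metric space admitting a weak convergence $\tau$. Let $Y_1,Y_2,\dots$ be IID with law $\mu\in\mathcal P_p(\mathcal X)$ on a complete probability space, and put $\bar\mu_n:=\frac1n\sum_{i=1}^n\delta_{Y_i}$. Let $R_n,R$ be random $\tau$-closed sets and let $k_n,k$ be random positive integers. Then*

$$
\max_{S_n\in C_p(\bar\mu_n,k_n,R_n)}\ \min_{S\in C_p(\mu,k,R)}d_{\mathrm H}(S_n,S)\longrightarrow0
$$

*almost surely on the event*

$$
E:=\{k\le\#(R\cap\operatorname{supp}\mu)\}\cap\{k_n=k\text{ for all large }n\}\cap\{\text{(R) holds}\}.
$$

The conclusion includes the assertion that the maximum and minimum exist for all large $n$, and we prove this too.

Here is the idea. A sequence of centers $x_n$ can lose compactness by escaping to infinity, or by converging weakly but not in the metric. These two failures have a common consequence: along a subsequence, some fixed $x\in R$ satisfies

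$$
d(x,y)<\liminf_n d(x_n,y)\qquad\text{for every }y\in\mathcal X.
$$

Replacing such a center by $x$ would strictly benefit every point that it serves in the limit. By optimality, it serves only a null set and can be deleted. This is impossible, since an optimal set needs all $k$ points.

### 1.3 Related literature

Pollard's theorem was extended to metric and Banach spaces by Pärna [10], Cuesta and Matrán [2], Lember [8], and Thorpe, Theil, Johansen and Cade [12]. More recent work treats heavy tails [1] and varying compact metric spaces [5]. The closest work is [6], which contains the only earlier proof of Theorem 1 in this generality that we know. We take from it the statement, the axioms, and the reduction to a deterministic continuity result.

The established route is first to bound the centers, then to extract weak limits, and finally, where possible, to strengthen the convergence. The proof in [6] carries this out in four propositions and eleven lemmas. Our argument does without four of its ingredients:

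1. The a priori bound on the centers [6, Proposition 2], which is also a separate step in [8, 11, 12].
2. The passage from weak to metric convergence through Voronoi cells and an uncountable intersection of sets of full measure [6, Proposition 3 and Lemma A.1].
3. Skorokhod couplings and uniform integrability [6, Lemmas 3–5].
4. Convergence of the optimal values for each number of centers up to $k$ [6, Lemma 9].

Several ideas that we keep are well known. Comparison with fewer than $k$ centers goes back to [11], and Lemma 3 is the standard way to make that comparison strict [4, 6]. Centers escaping to infinity are discarded in [1, 6, 12]. Properties of Kadec–Klee type, such as (W3), underlie the metric convergence results of [2, 8], and [6] combines (W3) with the case of equality in Fatou's lemma. Lemma 2 is an elementary version of Fatou's lemma for varying measures [3], which was applied to $k$-means in [12]. Lemma 4 is a version of Varadarajan's theorem [13], proved by the finite approximation familiar from quantization [4].

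Our contribution is the dichotomy of Lemma 1 and its use in Proposition 1. There, a single deletion argument excludes escape to infinity, merely weak convergence, and collision of centers.

Section 2 contains two preliminary lemmas, Section 3 proves the deterministic result, and Section 4 deduces Theorem 1. None of the works cited above is needed for the proof.

## 2. Preliminaries

Throughout, $(\mathcal X,d)$ is a metric space and $\tau$ satisfies (W1)–(W3). We do not relabel subsequences.

### 2.1 Sequences of subsets

Condition (R) passes to subsequences. It holds for the constant sequence $R_n=R$ whenever $R$ is $\tau$-closed. The following lemma is the only place where (W1)–(W3) are used.

**Lemma 1.** *Assume (R) with $R\ne\varnothing$, and let $x_n\in R_n$. There are a point $x\in R$ and a subsequence along which either*

- *(a) $d(x_n,x)\to0$, or*
- *(b) $d(x,y)<\liminf_n d(x_n,y)$ for every $y\in\mathcal X$.*

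*Each alternative persists along further subsequences.*

*Proof.* If $(x_n)$ is unbounded, pass to a subsequence along which $d(x_n,y)\to\infty$ for one, and hence every, $y$. Then (b) holds for any $x\in R$.

Otherwise, (W1) gives a subsequence with a $\tau$-limit $x$, and $x\in R$ by (R). If (b) fails at some $y$, then (W2) gives $\liminf_n d(x_n,y)=d(x,y)$. Along a further subsequence $d(x_n,y)\to d(x,y)$, and (W3) yields (a).

The last assertion holds because passing to a subsequence preserves limits and cannot decrease a lower limit. ∎

For example, an orthonormal sequence $(e_n)$ in a Hilbert space satisfies (b) with $x=0$, since $|e_n-y|^2\to1+|y|^2$.

### 2.2 Sequences of measures

For $\mu_n,\mu\in\mathcal P_p(\mathcal X)$, we use the following notion of convergence:

$$
\|f\|_{\mu_n}\to\|f\|_\mu\quad\text{for every 1-Lipschitz }f:\mathcal X\to[0,\infty). \tag{M}
$$

The moment condition makes all these norms finite. Condition (M) also passes to subsequences and holds for constant sequences.

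**Lemma 2.** *If (M) holds and the functions $f_n:\mathcal X\to[0,\infty)$ are 1-Lipschitz, then*

$$
\big\|\liminf_n f_n\big\|_\mu\le\liminf_n\|f_n\|_{\mu_n}.
$$

*Proof.* The function $g_N:=\inf_{n\ge N}f_n$ is non-negative and 1-Lipschitz, so

$$
\|g_N\|_\mu=\lim_n\|g_N\|_{\mu_n}\le\liminf_n\|f_n\|_{\mu_n}.
$$

Let $N\to\infty$ and use monotone convergence. ∎

## 3. Analysis of the clustering map

This section is deterministic, and all measures belong to $\mathcal P_p(\mathcal X)$.

**Definition.** The triple $(\mu,k,R)$ is *non-degenerate* if $R\ne\varnothing$ and no member of $C_p(\mu,k,R)$ has fewer than $k$ points.

The definition does not presuppose that optimal sets exist.

**Lemma 3.** *If $k\le\#(R\cap\operatorname{supp}\mu)$, then $(\mu,k,R)$ is non-degenerate.*

*Proof.* Clearly $R\neq\varnothing$. Let $S$ be feasible with $\#S<k$, and choose $z\in(R\cap\operatorname{supp}\mu)\setminus S$. Then $S\cup\{z\}$ is feasible and $d_{S\cup\{z\}}\le d_S$. The inequality is strict on a neighborhood of $z$, which has positive measure. Since $\|d_S\|_\mu<\infty$, the set $S$ is not optimal. ∎

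The next result is the core of the proof.

**Proposition 1.** *Assume (R) and (M), and let $(\mu,k,R)$ be non-degenerate. Suppose that $S_n\subseteq R_n$, $1\le\#S_n\le k$, and*

$$
\|d_{S_n}\|_{\mu_n}\le m(\mu_n,k,R_n)+\varepsilon_n,\qquad\varepsilon_n\to0.
$$

*Then, along a subsequence, $\#S_n=k$ and $S_n$ converges in $d_{\mathrm H}$ to a member of $C_p(\mu,k,R)$.*

*Proof.* Write $S_n=\{a_1^n,\dots,a_k^n\}$, allowing repetitions. Apply Lemma 1 to the $k$ sequences in turn. This gives one subsequence and points $a_1,\dots,a_k\in R$ such that each $(a_i^n)_n$ satisfies (a) or (b) with $x=a_i$. Let $I$ be the set of indices satisfying (a), and define

$$
S:=\{a_1,\dots,a_k\},\qquad T:=\{a_i:i\in I\},
$$

$$
h_i(y):=\liminf_n d(a_i^n,y),\qquad h:=\min_{1\le i\le k}h_i=\liminf_n d_{S_n}.
$$

The last equality holds because a lower limit commutes with a finite minimum. For every $y\in\mathcal X$ we have

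$$
h_i(y)=d(a_i,y)\quad\text{if }i\in I,\qquad h_i(y)>d(a_i,y)\quad\text{if }i\notin I. \tag{1}
$$

In particular, $d_S\le h$.

Let $A\subseteq R$ be any feasible set. Since $R\subseteq\mathrm{Li}_nR_n$, we can move each point of $A$ into $R_n$ by a distance at most $\delta_n$, where $\delta_n\to0$. The resulting set $A_n\subseteq R_n$ has at most $k$ points and satisfies $d_{A_n}\le d_A+\delta_n$. Hence, by Minkowski's inequality and (M),

$$
\|d_{S_n}\|_{\mu_n}\le\|d_{A_n}\|_{\mu_n}+\varepsilon_n\le\|d_A\|_{\mu_n}+\delta_n+\varepsilon_n\longrightarrow\|d_A\|_\mu.
$$

Lemma 2 now gives

$$
\|d_S\|_\mu\le\|h\|_\mu\le\|d_A\|_\mu<\infty\qquad\text{for every feasible }A. \tag{2}
$$

Taking $A=S$ shows that $h=d_S$ holds $\mu$-almost everywhere.

Consider a point $y$ with $h(y)=d_S(y)$. For $i\notin I$, (1) gives

$$
h_i(y)>d(a_i,y)\ge d_S(y)=h(y).
$$

The minimum defining $h(y)$ is therefore attained at an index in $I$. Thus $I\ne\varnothing$ and $h(y)=d_T(y)$.

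We conclude that $h=d_T$ almost everywhere, so $T$ is optimal by (2). Non-degeneracy forces $\#T=k$. This means that all $k$ sequences converge in $d$ and that their limits are distinct. Hence $\#S_n=k$ for large $n$ along the subsequence, and $d_{\mathrm H}(S_n,T)\le\max_i d(a_i^n,a_i)\to0$. ∎

Existence, compactness and convergence of the optimal sets all follow from this one statement.

**Proposition 2.** *Assume (R) and (M), with $R_n$ and $R$ all $\tau$-closed, and let $(\mu,k,R)$ be non-degenerate. Then $C:=C_p(\mu,k,R)$ is non-empty and $d_{\mathrm H}$-compact, the same holds for $C_n:=C_p(\mu_n,k,R_n)$ for all large $n$, and*

$$
\max_{S_n\in C_n}\min_{S\in C}d_{\mathrm H}(S_n,S)\to0.
$$

*Proof.* Use Proposition 1 with the constant sequence $(\mu,R)$. Applied to a minimizing sequence of feasible sets, it shows that $C\ne\varnothing$. Applied to an arbitrary sequence in $C$, it shows that $C$ is compact.

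Next, $(\mu_n,k,R_n)$ is non-degenerate for all large $n$. Indeed, $R_n$ is eventually non-empty by (R). If infinitely many $C_n$ contained a set with fewer than $k$ points, those sets would contradict Proposition 1. The preceding paragraph therefore applies to $C_n$ for all large $n$, and the maximum and minimum exist by compactness.

Finally, suppose that the convergence fails. Then there are $\eta>0$ and, for infinitely many $n$, sets $S_n\in C_n$ at distance at least $\eta$ from every member of $C$. These sets again contradict Proposition 1. ∎

**Remark.** Proposition 2 also recovers the deterministic result [6, Proposition 4]. That result assumes that the optimal loss strictly decreases as the number of centers rises to $k$, which gives non-degeneracy. It also assumes that $\mu_n\to\mu$ weakly, with convergence of the $p$th moments about a point $o$. To deduce (M), apply the portmanteau inequality to the continuous functions $f^p$ and $c(1+d^p(o,\cdot))-f^p$, with $c$ large enough that both are non-negative.

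## 4. Probabilistic results

From now on, $\mathcal X$ is separable.

### 4.1 Strong consistency for IID data

It remains to verify (M) for empirical measures, with one null set serving all test functions.

**Lemma 4.** *If $Y_1,Y_2,\dots$ are IID with law $\mu\in\mathcal P_p(\mathcal X)$, then almost surely (M) holds with $\mu_n=\bar\mu_n$.*

*Proof.* Let $z_1,z_2,\dots$ be dense in $\mathcal X$. Let $q_j(y)$ be the nearest point to $y$ among $z_1,\dots,z_j$, with ties resolved by the smallest index. Then $q_j$ is Borel and takes finitely many values. The functions $r_j(y):=d(y,q_j(y))$ decrease to $0$, and $\|r_1\|_\mu<\infty$. Hence $\|r_j\|_\mu\to0$ by dominated convergence.

Work on the event of probability one where the strong law of large numbers holds for the countably many functions $r_j^p$ and $\mathbf 1\{q_j=z_i\}$. Let $f\ge0$ be any 1-Lipschitz function. Since $(f\circ q_j)^p$ is a finite linear combination of these indicators, $\|f\circ q_j\|_{\bar\mu_n}\to\|f\circ q_j\|_\mu$. Since $|f-f\circ q_j|\le r_j$, Minkowski's inequality gives

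$$
\limsup_n\big|\|f\|_{\bar\mu_n}-\|f\|_\mu\big|\le\lim_n\|r_j\|_{\bar\mu_n}+\|r_j\|_\mu=2\|r_j\|_\mu.
$$

Let $j\to\infty$. ∎

*Proof of Theorem 1.* Fix an outcome in $E$ outside the null set of Lemma 4. That null set does not depend on $k_n,k,R_n,R$. For this outcome (R) and (M) hold, and $(\mu,k,R)$ is non-degenerate by Lemma 3. Since $k_n=k$ for all large $n$, Proposition 2 gives the conclusion. ∎

### 4.2 Strong consistency for dependent data

Independence was used only to obtain, for each fixed $g\in L^1(\mu)$, the almost sure convergence

$$
\frac1n\sum_{i=1}^n g(Y_i)\to\int g\,d\mu.
$$

Theorem 1 therefore holds, with the same proof, for any sequence having this property. Stationary ergodic sequences with marginal $\mu$ have it by Birkhoff's theorem. So do Harris recurrent Markov chains with invariant probability $\mu$, from any initial distribution [9, Theorem 17.0.1]. Taking $R_n=R=\mathcal X$ and $k_n=k$ in the latter case recovers [6, Theorem 2].
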